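# Twisted snakes and the full pinning region of a parity-time-symmetric chain of dimers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a parity-time ($\mathcal{PT}$)-symmetric chain of dimers with cubic-quintic nonlinearity. Its known snaking states have a constant phase difference between the arms. Their pinning width $W$ is independent of the gain/loss coefficient $\gamma$ and exponentially small at strong coupling. We allow the phase difference to vary and determine the pinning region of all $\mathcal{PT}$-symmetric flat-top states. For every fixed coupling, its width is $W+(3+o(1))\sqrt{1-\gamma^2}$ as $\gamma\to1$. For a small quintic coefficient we obtain an explicit asymptotic formula for all $\gamma<1$, uniformly up to the continuum limit. The region is swept out by infinitely many new branches, on whose plateaus the phase oscillates like a pendulum under a constant torque. In an explicit parameter range, we also prove that the width does not vanish as the coupling tends to infinity.

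## I. Introduction

A front between two states of a nonlinear medium can remain at rest over a whole interval of a control parameter if it locks to an underlying pattern [1]. This interval is the pinning region. It contains localized states of arbitrary length, which lie on snaking branches [2,3].

In a lattice, the locking is provided by the sites. For the discrete cubic-quintic Allen–Cahn equation, the snakes were computed in [4]. Their width was approximated variationally in [5] and by formal exponential asymptotics in [6]. Existence and stability results, with hypotheses verified at weak coupling, are given in [7,8]. For rigorous work on the related splitting of separatrices in planar maps, see [9].

Susanto et al. [10] found snaking in a $\mathcal{PT}$-symmetric chain of dimers, whose continuum version was considered in [11]. They took the phase difference between the arms to be constant, which reduces the stationary problem to the Allen–Cahn equation. This gives a symmetric and an antisymmetric family. They concluded that the pinning width does not depend on gain and loss, and that it decays exponentially at strong coupling.

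Here we remove the assumption of constant phase. Both conclusions then fail for the pinning region of the chain, although they remain valid for each of the two families of [10]. We give matching inner and outer bounds for the full region and construct the branches that fill it.

Several ingredients have precedents. The decomposition into symmetric and antisymmetric modes is used in [12], and a pendulum equation for the relative phase of two conservative fields appears in [13]. Flat-top states with one nodeless and one multipole component were found numerically in conservative quantum droplets [14]. Localized states with a modulated plateau occur in the forced Ginzburg–Landau equation [15]. Joining a front to its mirror image is a standard construction [2,3]. To our knowledge, the branches and the width formula below are new.

Section II presents the model and the results. Uniform solutions and fronts are treated in Section III, and localized solutions are constructed in Section IV. Section V is a short note on ghost states. The two theorems on the width are proved in Section VI, and Section VII concludes.

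## II. Mathematical model and pinning region

The chain is described by

$$
\begin{aligned}
i\dot u_n&=(C\Delta-\omega+|u_n|^2-Q|u_n|^4+i\gamma)u_n+v_n,\\
i\dot v_n&=(C\Delta-\omega+|v_n|^2-Q|v_n|^4-i\gamma)v_n+u_n,
\end{aligned}\tag{1}
$$

where $\Delta u_n=u_{n+1}-2u_n+u_{n-1}$ and $C,Q>0$. Except in Section V, $\omega$ is real and $0<\gamma<1$. Set

$$
\gamma=\cos\beta,\quad \sigma=\sin\beta,\quad \mu=Q\omega,\quad h=(CQ)^{-1/2},\quad \varepsilon=\sqrt{Q\beta},
$$

with $0<\beta<\pi/2$. For a stationary $\mathcal{PT}$-symmetric state, $v_n=u_n^*$, the field $U=\sqrt Q\,u$ satisfies

$$
HU+Q(i\gamma U+U^*)=0,\qquad H=h^{-2}\Delta+\rho-\rho^2-\mu,\qquad \rho=|U|^2. \tag{2}
$$

Writing $U=e^{i\pi/4}(e^{-i\beta/2}p+e^{i\beta/2}q)$ with real $p,q$ gives

$$
(H+Q\sigma)p=0,\qquad (H-Q\sigma)q=0,\qquad \rho=p^2+q^2+2\gamma pq. \tag{3}
$$

The symmetric and antisymmetric states of [10] have $q\equiv0$ and $p\equiv0$, respectively. The remaining component solves

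$$
h^{-2}\Delta A+f(A;\bar\mu)=0,\qquad f(A;\bar\mu)=-\bar\mu A+A^3-A^5, \tag{4}
$$

with $\bar\mu=Q(\omega\mp\sigma)$. Lemma 1 below shows that (4) has increasing fronts exactly when $\bar\mu/Q$ lies in an interval $[\Omega_-,\Omega_+]$. Its length $W=\Omega_+-\Omega_-$ is the width studied in [5,6,10].

For a nonzero solution of (3) decaying as $n\to\pm\infty$, let $\chi=q$ if $q\not\equiv0$, and $\chi=p$ otherwise. We call the solution a *flat-top state* if:

- $\chi$ is positive;
- the *plateau* $\{n:\rho_n>1/2\}$ is an interval of $L\ge1$ sites;
- $\chi$ is nondecreasing to the left of the plateau and nonincreasing to its right.

These conditions exclude staggered states and trains of separate pulses. The *pinning region* $\mathcal P$ is the set of $\omega$ for which flat-top states exist with arbitrarily large $L$.

Let $\vartheta$ be the unique root in $(\beta,\pi+\beta)$ of the first equation below, and define $\hat\sigma$ by the second:

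$$
\gamma(\vartheta+\beta)=\sin\vartheta+\sigma,\qquad \hat\sigma=\sin\min\{\vartheta,\pi/2\}. \tag{5}
$$

**Theorem 1.** *Given $d_0,Q_0,\delta>0$, there is $\varepsilon_0>0$ such that, whenever $CQ\ge d_0$, $Q\le Q_0$ and $\varepsilon\le\varepsilon_0$,*

$$
[\Omega_--\hat\sigma+\delta\sigma,\ \Omega_++\sigma-\delta\sigma]\ \subset\ \mathcal P\ \subset\ [\Omega_--\hat\sigma-\delta\sigma,\ \Omega_++\sigma+\delta\sigma].
$$

The width of the pinning region is therefore

$$
|\mathcal P|=W+\sigma+\hat\sigma+o(\sigma)\qquad(\varepsilon\to0), \tag{6}
$$

uniformly for $d_0/Q\le C<\infty$. There are two ways to make $\varepsilon$ small.

- If $\gamma\to1$ with any fixed $Q$, then $\vartheta\sim2\beta$ and $|\mathcal P|=W+(3+o(1))\sqrt{1-\gamma^2}$.
- If $Q\to0$, then (6) applies to all $\gamma$. In particular $\hat\sigma=1$ for $\gamma\le\gamma_*\approx0.72$, where $\gamma_*$ solves $\gamma(\pi/2+\beta)=1+\sigma$.

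The second result does not require $\varepsilon$ to be small.

**Theorem 2.** *Let $0<\gamma<1$ and $32Q\sqrt{1-\gamma^2}<3$. There are $c,C_0>0$ such that, for all $C\ge C_0$, the region $\mathcal P$ contains every $\omega$ with*

$$
\Big|\,\omega+\sigma-\frac{3}{16Q}\Big|\le c .
$$

For the value $Q=0.1$ used in [10], this covers $0.35\le\gamma<1$.

## III. Uniform solutions and fronts

Put $x=nh$ and $U_n'=(U_{n+1}-U_{n-1})/2h$. The value $h=0$ will denote the limiting differential equation. Let $N=\lceil1/h\rceil$ and $l=2Nh$, and let $\Phi$ be the map that advances $(U_n,U_n')$ by $2N$ sites.

As $h\to0$, $\Phi$ converges locally, with all derivatives, to the time-two map of the differential equation. Estimates for $\Phi$ and its local invariant manifolds are thus uniform in $0\le h\le d_0^{-1/2}$. The same holds for Eq. (4). We write $c$ and $K$ for positive constants.

For $0<\bar\mu<1/4$, Eq. (4) has the uniform solutions $0$ and $A_\pm$, where $A_\pm^2=(1\pm\sqrt{1-4\bar\mu})/2$. The states $0$ and $A_+$ are saddles. A *front* is an increasing solution from $0$ to $A_+$.

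Parametrize the unstable manifold of $0$ by $A_n=\mathcal A(nh+t;\bar\mu)$, with $\mathcal A(x)\sim e^{\kappa x}$ as $x\to-\infty$. Let $Z$ be the set of pairs $(t,\bar\mu)$ that give fronts. Near $Z$, choose a site at which $nh+t$ lies in a fixed bounded range of large values. Let $D(t,\bar\mu)$ be the signed distance of $(A_n,A_n')$ from the local stable manifold of $A_+$, measured in the unstable direction. Locally, $Z=\{D=0\}$.

**Lemma 1.** *(i) If $0\le\bar\mu\le1/4$ and $A$ is a positive, bounded, nondecreasing and nonconstant solution of (4), then $0<\bar\mu<1/4$ and $A$ is a front.*

*(ii) On $Z$, the parameter $\bar\mu$ stays in a compact subset of $(0,1/4)$ and $|\nabla D|\ge c$, uniformly in $h$. For $h>0$, $Z$ is a single smooth curve $(t(\tau),M(\tau))$, with $t(\tau+h)=t(\tau)+h$ and $M(\tau+h)=M(\tau)$.*

*Proof.* (i) The limits of $A$ are zeros of $f$. A bounded nondecreasing sequence cannot be strictly concave near $-\infty$ or strictly convex near $+\infty$. So $f<0$ just above the lower limit and $f>0$ just below the upper one. This forces $0<\bar\mu<1/4$ and the limits $0$ and $A_+$.

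The differences $d_n=A_{n+1}-A_n\ge0$ solve $h^{-2}\Delta d_n+c_nd_n=0$, where $c_n$ is the mean of $f_A$ over $[A_n,A_{n+1}]$. Hence they are strictly positive.

(ii) Centre any sequence of fronts where they cross a small level that is not a zero of the limiting $f$. By (i), a subsequence converges to a front. The fronts therefore form a compact set modulo shifts, including at $h=0$.

Since $d>0$, the operator $-h^{-2}\Delta-c_n$ is nonnegative. The function $f_A$ first increases and then decreases on $A>0$. If $n_*$ maximizes $f_A(A_n)$, it follows that

$$
f_A(A_n)<c_n\quad(n<n_*),\qquad f_A(A_n)<c_{n-1}\quad(n>n_*).
$$

Thus $\mathcal L=-h^{-2}\Delta-f_A(A)$ is positive definite on each of these half-lines and obeys the maximum principle there.

If $\partial_tD=0$, then $\psi=\partial_tA$ is a nonzero decaying solution of $\mathcal L\psi=0$, so it has the sign of $\psi_{n_*}$ everywhere. If also $\partial_{\bar\mu}D=0$, then $\partial_{\bar\mu}A$ is bounded and $\mathcal L\,\partial_{\bar\mu}A=-A$. This gives $\sum\psi_nA_n=0$, which is impossible.

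At $h=0$, the first integral forces $\bar\mu=3/16$, and the same argument with $\psi=A'$ gives $\partial_{\bar\mu}D\ne0$. Compactness now yields $|\nabla D|\ge c$.

For small $h$, $Z$ is consequently a graph over $t$. Modulo lattice shifts, it is a compact regular level set depending smoothly on $h>0$. Its isotopy type is therefore independent of $h$. ∎

In particular, $Q\Omega_-=\min M$ and $Q\Omega_+=\max M$.

## IV. Localised solutions

Both theorems use the following construction. In each case there will be coordinates $X=(w_+,w_-,m)$ near the plateau, with $m\in\mathbb R^2$, such that:

- the reflection $n\to-n$ acts as $\mathcal R(w_+,w_-,m_1,m_2)=(w_-,w_+,m_1,-m_2)$;
- the invariant plane $p=p'=0$ is $m=0$;
- $\Phi$ is $\mathcal C^1$-close to $(\Lambda w_+,\Lambda^{-1}w_-,Om)$, where $\Lambda>1$ and $O$ is a rotation.

Cut off the deviation of the $N$-site map from its linear model, obtaining a global map $\Phi_1$. Replace $\Phi$ by $\mathcal R\Phi_1^{-1}\mathcal R\Phi_1$. This map is reversible, preserves $m=0$, and agrees with the original map on a smaller neighbourhood.

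By the invariant manifold theorem [16], it has a unique centre manifold $w=\varpi(m)$. It also has a centre-stable manifold $\mathcal W^{cs}$, which is a graph over $(w_-,m)$. Both can be taken of class $\mathcal C^5$, with continuous dependence on the map. By uniqueness the centre manifold is $\mathcal R$-invariant, so the restriction $\Psi(m)$ of $\Phi$ to it is reversible.

With $\hat w=w-\varpi(m)$ and the maximum norm, there are small constants $\lambda,\lambda'$ such that

$$
|\hat w_\pm(\Phi X)-\Lambda^{\pm1}\hat w_\pm(X)|\le\lambda|\hat w(X)|,\qquad |m(\Phi X)-\Psi(m(X))|\le\lambda'|\hat w(X)|. \tag{7}
$$

The two cones $\pm\hat w_+>|\hat w_-|$ are forward invariant. Points above $\mathcal W^{cs}$ eventually enter the first, and points below it enter the second.

**Lemma 2.** *Let $X_0,\dots,X_J$ be an orbit with $\hat w_+=\hat w_-$ at $X_J$. Then $|\hat w(X_i)|\le\theta^i|\hat w(X_0)|$ for a constant $\theta<1$. Moreover, $m(X_i)$ stays within $K\lambda'|\hat w(X_0)|$ of an orbit of $\Psi$, with $K$ independent of $J$.*

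*Proof.* No $X_i$ lies in either cone. Hence $|\hat w|=|\hat w_-|$ along the orbit, and (7) gives $\theta=\Lambda^{-1}+\lambda$.

Compare with the $\Psi$-orbit ending at $m(X_J)$. The Lipschitz constant $\lambda_1$ of $\Psi^{-1}$ is close to $1$, so $\lambda_1\theta<1$. The error at step $i$ is at most $\lambda'|\hat w(X_0)|\sum_{k\ge i}\lambda_1^{k+1-i}\theta^k$. ∎

To confine the orbits of $\Psi$, we use the reversible twist theorem [17]. Consider a smooth integrable annulus map $(\varphi,I)\mapsto(\varphi+\varphi_0(I),I)$ with $\varphi_0'\neq0$. Every sufficiently $\mathcal C^5$-close map that is reversible under $\varphi\to-\varphi$ has an invariant circle near a prescribed unperturbed circle with suitably Diophantine rotation number. Such unperturbed circles are dense.

Now consider a continuous family of solutions decaying as $n\to-\infty$. Its parameters are $a$ in a compact interval, $\nu\in[-1,1]$ and $\tau\in[0,l]$, and $\mu$ may depend on them. Suppose that their data $X(a,\nu,\tau)$ at site $0$ lie in the neighbourhood above, and that the member at $\tau=l$ is the $2N$-site translate of the member at $\tau=0$. Extend the family to $\tau\ge0$ by $X(a,\nu,\tau+l)=\Phi X(a,\nu,\tau)$.

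**Lemma 3.** *Assume the following.*

*(a) The faces $\nu=\pm1$ lie strictly on opposite sides of $\mathcal W^{cs}$.*

*(b) The vector $m/a$ extends continuously to $a=0$ and does not vanish. Let $\Theta$ be its continuous clockwise argument.*

*(c) If $\hat w_+=\hat w_-$ at $X(a,\nu,\tau)$, then the orbit leading to this point stays where $\Phi$ is unmodified, and each step increases $\Theta$ by an amount between two positive constants.*

*Then, for every large integer $j$, there is a compact connected set $\mathcal S_j$ of parameters giving even localized solutions. On $\mathcal S_j$ we have $\Theta=j\pi$ and $\tau\ge cj$, and $a$ takes every value in its interval.*

*Proof.* Put $F=(\hat w_+-\hat w_-,\ \Theta-j\pi)$. By (a) and compactness, there is $\tau_1$ such that $F_1$ has opposite strict signs on the faces $\nu=\pm1$ for all $\tau\ge\tau_1$.

By (c), $\Theta$ is bounded above and below by increasing linear functions of $\tau$ on the set $F_1=0$. For large $j$, on this set $F_2<0$ at $\tau=\tau_1$ and $F_2>0$ at some $\tau=\tau_2$.

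Deform $F_2$ linearly to $\tau-(\tau_1+\tau_2)/2$, and then $F_1$ to $\pm\nu$. No zero meets the boundary of $[-1,1]\times[\tau_1,\tau_2]$, so $F$ has degree $\pm1$ for each $a$. The continuation theorem [18] gives a connected set of zeros spanning the interval of $a$.

At a zero, $\mathcal RX=X$. Thus $U_0'=0$, and the solution is even. ∎

It suffices to check (b) for $\tau\le l$. Indeed, invariance of $m=0$ gives $m(\Phi X)=B(X)m(X)$, where the matrix $B$ is continuous and close to $O$.

In both applications, $\rho$ and its difference quotient are close to those of $A^2$ up to the point of entry into the neighbourhood, where $A$ is a front. Since $q$ and $A$ are decaying solutions of nearly the same linear equation, $q$ is positive and increasing up to that point. From there to the centre, we will have $q>0$ and $\rho>1/2$. The solutions in $\mathcal S_j$ are then flat-top states, with $hL=2\tau+O(1)$.

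## V. Ghost states in the $\mathcal{PT}$-broken phase

For $\gamma>1$, Ref. [10] replaces both intensities in (1) by $u_nv_n$ and imposes

$$
\operatorname{Im}\omega=\gamma\,\frac{\sum(|u_n|^2-|v_n|^2)}{\sum(|u_n|^2+|v_n|^2)}.
$$

The resulting ghost states were found numerically to snake with the same width $W$. This has an elementary exact explanation.

Put $\kappa_0=\sqrt{\gamma^2-1}$ and $\zeta=-i(\gamma\mp\kappa_0)$, so that $i\gamma+\zeta=-i\gamma+\zeta^{-1}=\pm i\kappa_0$. Every real localized solution of (4) then gives the solutions

$$
u=(Q\zeta)^{-1/2}A,\qquad v=\zeta u,\qquad \omega=\bar\mu/Q\pm i\kappa_0 .
$$

The constraint holds because $\gamma(1-|\zeta|^2)/(1+|\zeta|^2)=\pm\kappa_0$. These ghost snakes are therefore exact copies of the Allen–Cahn snakes. By (6), $|\mathcal P|$ approaches their width with a square-root singularity as $\gamma\uparrow1$.

## VI. Width of the pinning region

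### A. Weak phase locking case

We prove Theorem 1. It suffices to argue along sequences with $\varepsilon\to0$ on which $Q$, $\beta$ and $h$ converge.

#### 1. The phase on the plateau

Write $U=Re^{i(\pi/4-\beta y/2)}$ and $U'=(P-i\beta\varepsilon z/2R)\,U/R$. Then

$$
p=\frac R\sigma\sin\frac{\beta(1+y)}2,\qquad q=\frac R\sigma\sin\frac{\beta(1-y)}2 . \tag{8}
$$

Define

$$
S(y)=\frac{\sin\beta y}{\beta},\qquad G(y)=\frac{2(\cos\beta-\cos\beta y)}{\beta^2}.
$$

At $\beta=0$ these functions become $y$ and $y^2-1$. With $\phi_\pm=\pm\beta(y_{n\pm1}-y_n)/2$, Eq. (2) is equivalent to

$$
\begin{aligned}
R_{n\pm1}\cos\phi_\pm&=R_n\pm hP_n-\tfrac12h^2f\big(R_n;\mu-\varepsilon^2S(y_n)\big),\\
R_nR_{n\pm1}\sin\phi_\pm&=\tfrac12\beta\varepsilon h\big[z_n\pm\tfrac12\varepsilon hR_n^2G(y_n)\big].
\end{aligned}\tag{9}
$$

For $(R,P)$ near $(A_+,0)$ and bounded $(y,z)$, the map $\Phi$ is therefore smooth, uniformly down to $\varepsilon=0$ and $\beta=0$. It changes $(y,z)$ by $O(\varepsilon)$. Its $(R,P)$ components differ by $O(\varepsilon^2|z|+\varepsilon^3)$ from the map of Eq. (4) with $\bar\mu=\mu-\varepsilon^2S(y)$.

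Let $w_\pm$ be the eigencoordinates of the saddle $(A_+,0)$ of (4) at $\bar\mu=\mu$, and let $m=(y+1,z/A_+^2)$. Section IV applies with $O$ the identity and $\lambda'=O(\varepsilon)$. Also $\varpi\to0$ in $\mathcal C^5$. By (9),

$$
\Psi(m)=m+\varepsilon l\,\big[(m_2,\,G(y))+o(1)\big]\quad\text{in }\mathcal C^5 .
$$

Hence the $\lfloor1/(\varepsilon l)\rfloor$-th iterate of $\Psi$ converges to the time-one map of

$$
\frac{d^2y}{ds^2}=G(y),\qquad s=\varepsilon x. \tag{10}
$$

This is a pendulum with a constant torque. The antisymmetric state $y=-1$ is a centre and the symmetric state $y=1$ is a saddle. The separatrix turns at the point $y_*<-1$ where $\int_{y_*}^1G\,dy=0$. By (5), $y_*=-\vartheta/\beta$, and

$$
\{\sin\beta y:\ y_*\le y\le1\}=[-\hat\sigma,\sigma]. \tag{11}
$$

For $y_*<\alpha<1$, the solution starting from rest at $\alpha$ has a period $\mathcal T(\alpha)$, defined by continuity at $\alpha=-1$. This function is analytic and diverges at the separatrix. Its derivative therefore vanishes only at isolated points.

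The twist theorem now gives invariant circles arbitrarily close to any closed orbit of (10), on both sides of it. Thus a $\Psi$-orbit starting at $(\alpha+1,0)+o(1)$ stays within $o(1)$ of the corresponding pendulum orbit for all iterates. This is uniform for $\alpha\in[y_*+\delta,1-\delta]$.

#### 2. The condition at the front

Take a bounded $\alpha$ and a pair $(t,\bar\mu)$ near $Z$, with corresponding solution $A$ of (4). Set

$$
\mu=\bar\mu+\varepsilon^2S(\alpha),\qquad U=e^{i(\pi/4-\beta\alpha/2)}(\xi-i\beta\eta/2).
$$

Equation (2) becomes

$$
\begin{aligned}
\big(H+\varepsilon^2S(\alpha)\big)\xi&=-\tfrac12\varepsilon^2(\gamma+\cos\beta\alpha)\,\eta,\\
\big(H-\varepsilon^2S(\alpha)\big)\eta&=\varepsilon^2G(\alpha)\,\xi,
\end{aligned}\qquad \rho=\xi^2+\tfrac14\beta^2\eta^2. \tag{12}
$$

Consider the tail $x+t\le-x_0$, with $x_0$ large. Require decay at $-\infty$, and require the piecewise linear interpolants of $\xi-A$ and $\eta$ to vanish at the endpoint.

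When $\rho$ is small, the maximum principle bounds the inverses of the linear operators in the supremum norm, uniformly in $h$. A contraction gives a unique solution with small $\rho$, depending continuously on the parameters. It satisfies

$$
\eta=O(\varepsilon^2G(\alpha)),\qquad \xi-A=O(\varepsilon^4).
$$

The equations give the same bounds for the difference quotients, and Gronwall's inequality extends them over bounded $x$-intervals. At the site used to define $D$, we obtain

$$
(R,P)=(A,A')+O(\varepsilon^4),\qquad m=(\alpha+1,0)+O(\varepsilon G(\alpha)). \tag{13}
$$

**Lemma 4.** *If $w$ remains small for $\varepsilon^{-1/2}$ further iterates of this solution, then $|D(t,\bar\mu)|\le K\varepsilon^3$. If $|D|>K\varepsilon^3$, the sign of $D$ determines the side of $\mathcal W^{cs}$ on which the solution lies.*

*Proof.* Take any orbit that starts with $m=(\alpha+1,0)+O(\varepsilon)$ and along which $w$ remains small. For $i\le\varepsilon^{-1/2}$, its $i$-th iterate satisfies $|y-\alpha|+|z|\le K\varepsilon(1+i)$.

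Let $D_i$ be the signed distance of its $(R,P)$ component from the local stable manifold of (4) at $\bar\mu$. The estimate following (9) gives

$$
|D_{i+1}|\ge\Lambda_1|D_i|-K\varepsilon^3(1+i),\qquad \Lambda_1>1.
$$

Since $D_i$ is bounded, summation yields $D_0=O(\varepsilon^3)$. With (13), this proves the first claim. For the second, apply the same bound to the point of $\mathcal W^{cs}$ with the same $(w_-,m)$. ∎

#### 3. Twisted snakes and the inner bound

In the preceding construction, take $a=\alpha+1$ with $\alpha\in[y_*+\delta,1-\delta]$, and

$$
(t,\bar\mu)=(t(\tau),M(\tau))+\nu\,\varepsilon^{5/2}\,\frac{\nabla D}{|\nabla D|}.
$$

Choose the origin of $\tau$ so that site $0$ is close to the plateau for $0\le\tau\le l$. We check the hypotheses of Lemma 3.

Condition (a) follows from Lemmas 1 and 4, since $\pm D\ge c\varepsilon^{5/2}$ at $\nu=\pm1$.

For (b), the second equation of (12) shows that $\eta/G(\alpha)$ is continuous in the parameters. Since $G(-1)=0$, the vector $m/a$ is continuous and equals $(1,0)+O(\varepsilon)$.

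For (c), Lemma 2 and the invariant circles keep $m$ within $o(1)$ of the pendulum orbit through $\alpha$. On this orbit $y_*<y<1$, so $q>0$ by (8), and $-G(y)/(y+1)\ge c$. By (9), each step turns $m/a$ clockwise through an angle between $c\varepsilon$ and $K\varepsilon$.

Each half-turn takes the slow time $\mathcal T(\alpha)/2+o(1)$. For every large $j$, we therefore obtain a connected branch $\mathcal S_j$ of flat-top states on which

$$
\omega=\frac{M(\tau)}Q+\sin\beta\alpha+O(\beta\sqrt\varepsilon),\qquad L=j\sqrt{\frac C\beta}\,\big[\mathcal T(\alpha)+o(1)\big]. \tag{14}
$$

The errors are uniform in $j$. The first term in $\omega$ is the oscillation of the Allen–Cahn snake, and the second slants it. The phase performs $j$ oscillations across the plateau. At $\alpha=-1$, the branch meets the antisymmetric family.

Choose a short interval $[\alpha',\alpha'']$ on which $\sin\beta\alpha\ge\sigma-K\delta\sigma$, with $\mathcal T(\alpha')\ne\mathcal T(\alpha'')$. The compact connected set $\mathcal S_j$ has a connected subset within this range of $\alpha$ that meets both ends.

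By (14), $\tau$ changes by more than $h$ along this subset, so $M$ attains its maximum there. Thus $\mathcal S_j$ contains a state with $\omega\ge\Omega_++\sigma-K\delta\sigma$. The same argument near the minimum in (11) gives a state with $\omega\le\Omega_--\hat\sigma+K\delta\sigma$.

By connectedness, every intermediate $\omega$ occurs on $\mathcal S_j$ for all large $j$. Since $\delta$ is arbitrary, the first inclusion of Theorem 1 follows.

#### 4. The outer bound

For each member of the sequence, take $\omega\in\mathcal P$ and a flat-top state with $hL\ge\varepsilon^{-2}\beta^{-1}$.

The positive eigenfunction $\chi$ belongs to the top of the spectrum of $h^{-2}\Delta+\rho-\rho^2$. Hence one of $\mu\pm Q\sigma$ lies in $[0,1/4]$, and we may assume that $\mu\to\mu_0\in[0,1/4]$. At a maximum of $\rho$, Eq. (2) gives $\rho-\rho^2\ge\mu-Q$. The states are therefore uniformly bounded, and any sequence of their translates has a locally convergent subsequence.

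*Every nonzero local limit has constant phase.* Along a subsequence, the normalized translates of $\chi$ converge to a positive solution of $H\chi_*=0$.

Every bounded real solution $\psi$ of $H\psi=0$ is a multiple of $\chi_*$. Otherwise their Wronskian is a nonzero constant. After changing sign or direction, $\psi/\chi_*$ is then positive and increasing on a right half-line. But the positive function $\chi_*/\psi$ has slope $-c/(\psi_n\psi_{n+1})$ there, or $-c/\psi^2$ if $h=0$. This slope is bounded away from zero, which is impossible.

If $Q\to0$, apply this fact to the real and imaginary parts of the limit. Otherwise $\beta\to0$. Writing the limit as $e^{i\pi/4}(\psi_1+i\psi_2)$, we have

$$
H\psi_1=2Q\psi_2,\qquad H\psi_2=0.
$$

The Wronskian of $\psi_2$ and $\psi_1$ is bounded and has slope $2Q\psi_2^2$. Thus $\psi_2$ is square summable, so the Wronskian vanishes at both ends, and hence $\psi_2=0$. In both cases the limit has constant phase, and its amplitude is a solution of (4) proportional to $\chi_*$.

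*The left edge converges to a front.* If $\mu_0=0$ or $\mu_0=1/4$, every bounded positive solution of (4) is concave or convex, respectively, and hence constant. Centring where $\rho$ first exceeds $1/4$ gives a contradiction, because $\rho=1/4$ is not an equilibrium for these values. So $0<\mu_0<1/4$.

By the maximum principle, every limiting amplitude is at most $A_+$. It is therefore concave wherever $\rho\ge1/2$. Limits centred deep inside the plateau equal $A_+$. The limit centred at the left edge is nondecreasing and nonconstant, so it is a front by Lemma 1(i).

Limits centred ever farther to the left are nondecreasing with $\rho\le1/2$, and so are constant. Centring at a crossing of a small nonequilibrium level shows that $\rho$ is uniformly small in the left tail.

*The phase at the front lies within the separatrix.* Since $q\ge0$, we can choose $y_n\in(y_0,1]$, where $y_0=1-2\pi/\beta$. Let $\alpha$ be the value of $y$ at a tail site a large fixed $x$-distance from the edge. Suppose that

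$$
y_0+\delta<\alpha<y_*-\delta .
$$

Then $p<0$ at that site, and throughout the tail to its left by the maximum principle. By (9), the flux $2R_nR_{n+1}\sin\phi_+/(\beta\varepsilon h)$ increases at each site by

$$
\varepsilon h\rho\,G(y)=-4\varepsilon h\sigma^2pq/\beta^2 .
$$

It is therefore positive at the chosen site. Since $G\ge c$ on $[y_0+\delta,y_*-\delta]$, both the flux and $y$ continue to increase. The phase reaches $y_*-\delta$ within slow time $O(\beta^{-1/2})$, far from the right edge.

If the flux at that point stays bounded along the sequence, the subsequent motion converges to a solution of (10). Here we use that $\phi_\pm\to0$ and that $R\to A_+$ away from the edges. This solution has energy above that of the separatrix, so it crosses $y=1$.

If instead the flux tends to infinity, it changes by only $o(1)$ while $y$ lies in $[y_*-\delta,1]$. Again $y$ must cross $1$. Both cases contradict $y\le1$.

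Consequently, $\alpha$ is within $\delta$ of $[y_*,1]$ modulo $2\pi/\beta$. A shift of $y$ by $2\pi/\beta$ only changes the sign of $U$, so we may take $\alpha$ bounded.

Put $\bar\mu=\mu-\varepsilon^2S(\alpha)$, and choose $t$ so that $A=R$ at the tail site. By uniqueness, the state is the solution constructed from (12). Lemmas 1 and 4 place $(t,\bar\mu)$ within $O(\varepsilon^3)$ of $Z$. Hence

$$
\operatorname{dist}\big(\omega-\sin\beta\alpha,\ [\Omega_-,\Omega_+]\big)=O(\beta\varepsilon).
$$

Together with (11), this gives the second inclusion and proves Theorem 1. ∎

### B. Large coupling case

We now fix $Q$ and $\gamma$ and prove Theorem 2. Start with $h=0$ and $\mu=\mu_*:=3/16-Q\sigma$. Measuring amplitudes in units of $\sqrt3/2$ and lengths in units of $4/\sqrt3$, we obtain from (3)

$$
q''=Vq,\qquad p''=(V-k^2)p,\qquad V=1-4\rho+3\rho^2, \tag{15}
$$

where $k^2=32Q\sigma/3<1$. A change of $\mu$ adds $\frac{16}3(\mu-\mu_*)$ to $V$.

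The origin is hyperbolic and the plateau $(p,q)=(0,1)$ is a saddle-centre. They are joined by the front $p=0$, $q=A=(1+e^{-2x})^{-1/2}$. Section IV applies in the eigencoordinates of the plateau, with $m=(p,p'/k)$. Two nondegeneracy conditions remain to be checked.

#### 1. The plateau oscillations have nonzero twist

The centre manifold is locally filled with even periodic solutions [19]. Denote their amplitude by $r$ and their wavenumber by $k_r$. Up to $O(r^3)$,

$$
\begin{aligned}
p&=r\cos k_rx+r^2(p_0+p_2\cos2k_rx),\\
q&=1-rb\cos k_rx+r^2(q_0+q_2\cos2k_rx),\\
V&=rk^2b\cos k_rx+r^2(V_0+V_2\cos2k_rx).
\end{aligned}
$$

The first order gives $b=4\gamma/(4+k^2)$. The second order gives

$$
V_0=\frac{k^2b^2}2,\qquad p_0=\frac b2,\qquad p_2=-\frac b6,\qquad q_2=\frac{b^2}8-\frac{V_2}{4k^2},
$$

$$
V_2=4q_2+4\gamma p_2+1-2\gamma b+b^2+\tfrac38k^4b^2 .
$$

The resonant third-order term in the equation for $p$ then yields

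$$
\begin{aligned}
\lim_{r\to0}\frac{k^2-k_r^2}{r^2}&=V_0+\frac{V_2}2+k^2b\Big(p_0+\frac{p_2}2\Big)\\
&=k^2\Big[\frac56b^2+\frac{\sigma^2+7k^4b^2/16}{2(1+k^2)}\Big]>0 .
\end{aligned}\tag{16}
$$

By the twist theorem, $\Psi$ has a small invariant circle around $m=0$ whenever $h$ and $\mu-\mu_*$ are small enough.

#### 2. The oscillations shift the Maxwell point

Let $\tilde p$ solve $\tilde p''=(V-k^2)\tilde p$ along the front, with $\tilde p\sim e^{\kappa x}$ as $x\to-\infty$, where now $\kappa=\sqrt{1-k^2}$. Under the variation $p=a\tilde p$ and a change of $\mu$, the variation $\tilde q$ of $q$ satisfies

$$
\tilde q''-(V+2A^2V_\rho)\tilde q=\tfrac{16}3(\mu-\mu_*)A+2\gamma aV_\rho A^2\tilde p .
$$

The variation is tangent to $\mathcal W^{cs}$ exactly when $\tilde q$ is bounded, that is, when the right-hand side is orthogonal to $A'$. Since $(\partial_x^2-V)A'=2V_\rho A^2A'$, this condition reads

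$$
\tfrac83(\mu-\mu_*)=\gamma k^2a\int_{-\infty}^\infty A'\tilde p\,dx. \tag{17}
$$

**Lemma 5.** *The integral in (17) is positive for all $0<k<1$.*

*Proof.* Put $\psi_j=A(1-A^2)^j$ and $I_j=j\int\psi_j\tilde p\,dx$ for $j\ge1$. Since $A'=\psi_1$, we must show that $I_1>0$. Differentiation gives

$$
(\partial_x^2-V)\psi_j=4j\big[j\psi_j-2(j+1)\psi_{j+1}+(j+2)\psi_{j+2}\big].
$$

Integrating against $\tilde p$, we find

$$
\Big(1+\frac{k^2}{4j^2}\Big)I_j=2I_{j+1}-I_{j+2}. \tag{18}
$$

With $\rho=A^2$ as the variable of integration,

$$
I_j=\frac j2\int_0^1\rho^{-1/2}(1-\rho)^{j-1}\tilde p\,d\rho .
$$

The function $\tilde p$ is bounded and $\tilde p\sim\rho^{\kappa/2}$ as $\rho\to0$. Hence $I_j\sim cj^{(1-\kappa)/2}$ with $c>0$. This growth is slower than $j^{1/2}$, so there are arbitrarily large $j$ with

$$
I_{j+1}>0,\qquad I_{j+2}\le\Big(1+\frac1{2j}\Big)I_{j+1}. \tag{19}
$$

If (19) holds, then (18) gives $I_j>0$. For $j\ge2$ it also gives

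$$
\frac{I_{j+1}}{I_j}\le\frac{4j^2+1}{2j(2j-1)}<1+\frac1{2(j-1)},
$$

which is (19) with $j-1$ in place of $j$. Downward induction ends with $I_1>0$. ∎

#### 3. Return to the lattice

Parametrize the solutions decaying to the left by prescribing interpolated values at a point of the tail. There we set $p=a$ and give $q$ a fixed small positive value. As for (12), a contraction gives these solutions uniformly in $h$. Let $\tau$ translate the chosen point to the left.

At $h=0$, Eq. (17) and Lemma 5 show that the signed distance from $\mathcal W^{cs}$ has a nonzero $\mu$-derivative. Its zero set is

$$
\mu=\mu_*+c_*a+O(a^2),\qquad c_*>0 .
$$

First fix the invariant circle provided by (16). Then place site $0$ so far along the front that the error in Lemma 2 is small compared with the radius of this circle. Next take

$$
|a|\le a_0,\qquad \mu=\mu_*+2c_*a_0\nu,
$$

with $a_0$ small. Finally take $h$ small.

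Condition (a) of Lemma 3 holds by continuity in $h$. Condition (b) holds because $p/a$ is a nontrivial solution of a linear equation. For (c), Lemma 2 and the invariant circle confine the orbit, and each step turns $m/a$ through an angle close to $2\sqrt{2Q\sigma}\in(0,\pi)$.

We obtain connected branches $\mathcal S_j$ of flat-top states with $L\to\infty$ as $j\to\infty$. Their entry points approach $\mathcal W^{cs}$, because their orbits avoid both cones for longer and longer times. For large $j$, the states with $a=\pm a_0$ therefore satisfy $\pm(\mu-\mu_*)\ge c_*a_0/2$.

Every intermediate value of $\mu$ occurs on each of these branches. This proves Theorem 2, with $c=c_*a_0/(2Q)$. ∎

## VII. Conclusion

The two constant-phase families account for only part of the pinning region of the $\mathcal{PT}$-symmetric chain. The relative phase at a front shifts its effective propagation constant, and the admissible phases are those within the separatrix of the pendulum (10). This gives the sharp asymptotic width (6), which depends on gain and loss and does not vanish at strong coupling. A width bounded away from zero as $C\to\infty$ persists throughout the range $32Q\sqrt{1-\gamma^2}<3$.

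The thresholds $\varepsilon_0$ and $C_0$ are not explicit, and we have not improved the known approximations of $W$ itself. The stability of the twisted states, and stationary states without $\mathcal{PT}$ symmetry, remain to be studied.

## References

[1] Y. Pomeau, Physica D **23**, 3 (1986).

[2] P. D. Woods and A. R. Champneys, Physica D **129**, 147 (1999).

[3] M. Beck, J. Knobloch, D. J. B. Lloyd, B. Sandstede, and T. Wagenknecht, SIAM J. Math. Anal. **41**, 936 (2009).

[4] C. Taylor and J. H. P. Dawes, Phys. Lett. A **375**, 14 (2010).

[5] P. C. Matthews and H. Susanto, Phys. Rev. E **84**, 066207 (2011).

[6] A. D. Dean, P. C. Matthews, S. M. Cox, and J. R. King, SIAM J. Appl. Dyn. Syst. **14**, 481 (2015).

[7] J. J. Bramburger and B. Sandstede, J. Nonlinear Sci. **30**, 603 (2020).

[8] B. Ruan, J. M. Hughes, and J. J. Bramburger, arXiv:2605.12605.

[9] I. Baldomá, D. Gil-Rams, and P. Martín, arXiv:2611.19842.

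[10] H. Susanto, R. Kusdiantara, N. Li, O. B. Kirikchi, D. Adzkiya, E. R. M. Putri, and T. Asfihani, *Snakes and ghosts in a parity-time-symmetric chain of dimers*, arXiv:1805.12478.

[11] G. Burlak and B. A. Malomed, Phys. Rev. E **88**, 062904 (2013).

[12] N. V. Alexeeva, I. V. Barashenkov, A. A. Sukhorukov, and Y. S. Kivshar, Phys. Rev. A **85**, 063837 (2012).

[13] D. T. Son and M. A. Stephanov, Phys. Rev. A **65**, 063621 (2002).

[14] Y. V. Kartashov, B. A. Malomed, and L. Torner, arXiv:2009.04833; Y. V. Kartashov and D. A. Zezyulin, arXiv:2408.09979.

[15] Y.-P. Ma, J. Burke, and E. Knobloch, Physica D **239**, 1867 (2010).

[16] M. W. Hirsch, C. C. Pugh, and M. Shub, *Invariant Manifolds*, Lecture Notes in Mathematics 583 (Springer, 1977).

[17] M. B. Sevryuk, *Reversible Systems*, Lecture Notes in Mathematics 1211 (Springer, 1986); for finite smoothness, J. Li, J. Qi, and X. Yuan, arXiv:1910.08214, Theorem 1.

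[18] J. Leray and J. Schauder, Ann. Sci. Éc. Norm. Supér. **51**, 45 (1934).

[19] R. L. Devaney, Trans. Amer. Math. Soc. **218**, 89 (1976).
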